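\documentclass{amsart}

\usepackage{amssymb,enumerate}
\usepackage[all,cmtip]{xy}
\usepackage[hmargin=2.75cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{atheorem}{Theorem}
\renewcommand{\theatheorem}{\Alph{atheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bH}{\mathbb{H}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Top}{\mathrm{TOP}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Link}{\operatorname{Link}}
\newcommand{\colim}{\operatorname*{colim}}
\newcommand{\Ksm}{K^{\mathrm{sm}}}
\newcommand{\WT}{\textbf{WT}}
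\newcommand{\NB}{\textbf{NB}}
\newcommand{\CL}{\textbf{CL}}
\newcommand{\EA}{\textbf{EA}}

\title{Homological stability for homeomorphisms by engulfing arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a new proof, with a slightly larger range, of Kupers's theorem that homeomorphism groups of 1-connected manifolds of dimension $2n\geq 6$ are homologically stable under connected sum with $S^n\times S^n$. It uses no transversality, immersion theory or isotopy extension for topological manifolds, and it does not quote the smooth stability theorem. The main topological ingredient is the engulfing of arcs, which we prove.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Galatius and Randal-Williams showed that the homology of the classifying space of the diffeomorphism group of a 1-connected manifold of dimension $2n\geq 6$ stabilizes as copies of $S^n\times S^n$ are added \cite{GRW12,GRW18}. Kupers carried their argument over to homeomorphisms \cite{Kup}. For this he needed a topological counterpart of each smooth tool, and several of these rest on the work of Kirby and Siebenmann \cite{KS}. The purpose of this note is to show that they can be avoided. The summands that have been added form a smooth open subset of the manifold, and nearly all of the geometry can be done there.

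\subsection{The results}
Write $W_{g,1}=D^{2n}\#_g(S^n\times S^n)$ and $W_{1,2}=(S^{2n-1}\times[0,1])\#(S^n\times S^n)$. For a compact topological manifold $X$, let $\Top_\partial(X)$ be its group of homeomorphisms that restrict to the identity on $\partial X$, with the compact-open topology. If $\partial M=S^{2n-1}$, we form $M_g=M\#_g(S^n\times S^n)$ by gluing on $g$ copies of $W_{1,2}$ in succession. Extension by the identity gives the stabilization map $t\colon\Top_\partial(M_g)\to\Top_\partial(M_{g+1})$.

\begin{atheorem}\label{thm.main}
Suppose that $M$ is a compact 1-connected topological manifold of dimension $2n\geq6$ and $\partial M=S^{2n-1}$. Then
\[t_*\colon H_k(B\Top_\partial(M_g))\longrightarrow H_k(B\Top_\partial(M_{g+1}))\]
is surjective for $k\leq\frac{g-1}{2}$ and bijective for $k\leq\frac{g-2}{2}$.
\end{atheorem}

This contains the main theorem of \cite{Kup}, which has the same range for surjectivity and the range $k\leq\frac{g-3}{2}$ for bijectivity.

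\subsection{Comparison with earlier work}
The proof in \cite{Kup} uses six theorems about topological manifolds: parametrized isotopy extension, immersion theory, microbundle transversality, Kister's theorem, the stable homeomorphism theorem and the topological Whitney trick. From \cite{GRW18} it also takes the connectivity of a complex associated with a quadratic module, a coloring lemma and a microfibration lemma. We use none of these. We still apply Quillen's spectral sequence to a complex of disjoint handles, but we make three changes.

\begin{enumerate}[(1)]
\item We compare topological handles with smooth ones. Deleting a topological sphere from an open subset of $W_{r,1}$ leaves another open subset, so no general position is needed. After some arcs have been engulfed, the deletion lowers the genus by at most one.
\item We treat the complex of smooth handles by a direct induction over open subsets of $W_{r,1}$. There is no algebraic complex and nothing to lift. The Whitney trick is needed only to find single spheres and handles.
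\item We prove stability for \emph{discrete} groups of germs of families of homeomorphisms, and pass to the topological group by barycentric subdivision. Thus no space of embeddings appears.
\end{enumerate}

Several ideas are borrowed. Handles and their cores come from \cite{GRW12,GRW18}, as does the idea of deducing transitivity by exchanging two disjoint handles. The induction in (2) is a geometric version of the algebraic induction in \cite{GRW18}, which concerns a variant of a complex of Charney \cite{Cha}. Lemmas \ref{lem.algebra}(i) and \ref{lem.link} are also from \cite{GRW18}, and we include their short proofs. Nariman \cite{Nar} let discrete diffeomorphism groups act on a discrete complex of cores, and used a conjugation trick of McDuff \cite{McD} that we use too. The passage to germs of continuous families is in the spirit of Suslin \cite{Sus}. Engulfing in topological manifolds is due to Newman \cite{New}, following Stallings.

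\subsection{Outline of the paper}
Section \ref{sec.proof} contains the proof of Theorem \ref{thm.main}. It relies on two classical smooth theorems and two elementary topological lemmas. Section \ref{sec.input} states the former and proves the latter. Section \ref{sec.ext} records two further consequences.

\section{The stability argument}\label{sec.proof}

Throughout, $n\geq3$. Manifolds may have boundary and need not be compact. We freely use invariance of domain, collars \cite{Bro}, and elementary \emph{smooth} topology: transversality, tubular neighborhoods, isotopy extension and the disk theorem \cite{Pal}. The remaining inputs are these.

\begin{description}
\item[WT] The smooth \emph{Whitney trick}, Theorem \ref{thm.wt}.
\item[NB] Wall's formula for \emph{normal bundles} of $n$-spheres in $W_{r,1}$, Theorem \ref{thm.nb}.
\item[CL] The \emph{complement lemma}, Lemma \ref{lem.cl}: an $n$-sphere can be homotoped off a union of cores when its intersection numbers with them vanish.
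\item[EA] \emph{Engulfing of arcs}, Lemma \ref{lem.ea}: a connected open subset of a 1-connected manifold can be stretched over an arc.
\end{description}

Subsection \ref{subsec.handles} sets up a stability theorem for discrete groups. Subsection \ref{subsec.action} proves it and deduces Theorem \ref{thm.main}, assuming one proposition about the complex of handles. Subsection \ref{subsec.acyclic} proves that proposition.

\subsection{Handles and groups of germs}\label{subsec.handles}

Orient $W_{r,1}$ and let $\lambda$ be the intersection form on $H_n(W_{r,1})$.

\begin{definition}
A class in $H_n(W_{r,1})$ is \emph{framed} if it is represented by a smoothly embedded sphere with trivial normal bundle. A \emph{hyperbolic system of size $g$} consists of framed classes $e_1,f_1,\ldots,e_g,f_g$ such that $\lambda(e_i,f_i)=1$ and classes with different indices are orthogonal. The \emph{genus} $g(\Lambda)$ of a subgroup $\Lambda\subset H_n(W_{r,1})$ is the largest size of a hyperbolic system in $\Lambda$.
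\end{definition}

\begin{definition}
A \emph{marked manifold} $(W,O)$ is a 1-connected topological $2n$-manifold $W$ together with a 1-connected open subset $O$ that meets $\partial W$ and is identified with an open subset of some $W_{r,1}$. We write $\Lambda(O)$ for the image of $\pi_n(O)\to H_n(W_{r,1})$, and put $g(O)=g(\Lambda(O))$.
\end{definition}

In particular $O$ is smooth and oriented, and $(O,O)$ is also a marked manifold.

Let $\bH=\bR^{2n-1}\times[0,\infty)$. Fix a closed round ball $B\subset\inte\bH$ centered on the last axis, and let $L$ be the union of $B$ with the segment of that axis from $0$ to $B$. The \emph{model handle} $H$ is obtained from $\bH$ by replacing $B$ with $W_{1,1}$. Its \emph{core} is $C=a\cup b\cup\tau$. Here the \emph{spheres} $a$ and $b$ are the two standard $n$-spheres in $W_{1,1}$, which cross once, positively. The \emph{tether} $\tau$ is a smooth arc that follows the segment from $0$ and first meets $a\cup b$ at its endpoint on $a\setminus b$. As $H$ is an open regular neighborhood of $C$, any neighborhood of $C$ contains the image of a smooth open embedding $H\to H$ that is the identity near $C$.

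Now fix a standard simplex $\Delta$ and a point $x\in\Delta$. For a compact space $P$, let $\cG_P(W)$ be the discrete group of homeomorphisms of $P\times W$ over $P$ that are the identity outside $P\times Q$ for some compact $Q\subset\inte W$. It is contravariant in $P$. The group of germs at $x$ is
\[G(W)=\colim_{P}\,\cG_P(W),\]
where $P$ runs over the compact neighborhoods of $x$ in $\Delta$. On a first reading one may take $\Delta$ to be a point.

\begin{definition}
Let $(W,O)$ be a marked manifold.
\begin{itemize}
\item A \emph{foot} is a germ at $0$ of a smooth orientation-preserving open embedding $\bH\to O$. Its \emph{base point} is the image of $0$.
\item A \emph{handle} $v$ is a germ along $\{x\}\times C\subset\Delta\times H$ of an open embedding into $\Delta\times W$ over $\Delta$, which near $(x,0)$ equals $\id\times\kappa$ for some foot $\kappa$. We call $\kappa$ the foot of $v$.
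\item We write $v_x$ for the restriction of $v$ to the fiber over $x$. The core $C_v$, spheres $a_v,b_v$ and tether $\tau_v$ of $v$ are the images of $C,a,b,\tau$ under $v_x$.
\item A handle is \emph{smooth} if $v=\id\times v_x$ and $v_x$ is a smooth embedding into $O$.
\end{itemize}
\end{definition}

The core $C_v$ meets $\partial W$ only in the base point of its foot. The group $G(W)$ acts on handles by composition and preserves feet. An element fixes $v$ exactly when it is the identity near $\{x\}\times C_v$. By compactness of $C_v$, the stabilizer of $v$ is therefore
\[G(W)_v=G(W\setminus C_v).\]

\begin{theorem}\label{thm.germs}
Let $v$ be a smooth handle in a marked manifold $(W,O)$. Then $H_k(G(W\setminus C_v))\to H_k(G(W))$ is surjective if $g(O)\geq2k+2$ and bijective if $g(O)\geq2k+3$.
\end{theorem}

\subsection{Acting on the complex of handles}\label{subsec.action}

\begin{definition}
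Let $\cF$ be an infinite set of feet with distinct base points. The simplicial complex $K(W)$ has as vertices the handles with foot in $\cF$. A finite set $\sigma$ of vertices is a simplex if their cores are pairwise disjoint, and then $C_\sigma$ denotes the union of these cores. The full subcomplex on the smooth handles is denoted by $\Ksm(O)$.
\end{definition}

When we pass to an open subset that omits finitely many base points, we discard the corresponding feet from $\cF$. The next proposition is proved in Subsection \ref{subsec.acyclic}.

\begin{proposition}\label{prop.key}
Let $(W,O)$ be a marked manifold.
\begin{enumerate}[(i)]
\item If $g(O)\geq1$, every foot is the foot of a smooth handle.
\item If $v$ is a smooth handle, then $(W\setminus C_v,O\setminus C_v)$ is a marked manifold and $g(O\setminus C_v)\geq g(O)-1$.
\item If $g(O)\geq2d+3$, then $\tilde H_d(K(W))=0$ for every choice of $\cF$.
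\end{enumerate}
\end{proposition}

\subsubsection{Moving handles}\label{subsubsec.moving}
Given a foot $\kappa$, we choose $\cF$ as follows. Take a smooth vector field on $O$ that is tangent to the boundary, is compactly supported in a coordinate half-ball, and has an injective flow line through the base point of $\kappa$. Let $\theta$ be its time-one map, extended to $W$ by the identity, and put $\cF=\{\theta^i\kappa\mid i\in\bZ\}$. Let $D\subset\partial O$ be a closed disk containing the part of the support that lies in $\partial O$. Cutting off the vector field shows:
\begin{itemize}
\item[$(*)$] in any neighborhood of $D$ there is a compactly supported diffeomorphism that agrees with $\theta$ near the boundary.
\end{itemize}

Write $G=G(W)$. Let $\hat G$ be the group of germs at $x$ of compactly supported families of homeomorphisms of $W$ that agree near $\partial W$ with a power of $\theta$. It acts on $K(W)$, and $\hat G/G\cong\bZ$ is generated by $\theta$. This quotient acts freely on $\cF$, so $\hat G_v=G_v$ for each vertex $v$.

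Conjugation by $\theta$ is the identity on $H_*(G)$. Indeed, any class comes from a finitely generated subgroup, and by $(*)$ that subgroup commutes with some element of the coset $G\theta$.

\begin{lemma}\label{lem.swap}
Let $\{v,w\}$ be an edge of $K(W)$ and let $Q\subset\inte(W)\setminus(C_v\cup C_w)$ be compact. Then there is a $\gamma\in\hat G$ that is the identity on $Q$ and satisfies $\gamma v=w$.
\end{lemma}

\begin{proof}
Let $\theta^i$ take the foot of $v$ to that of $w$, and put $Z=D\cup C_v\cup C_w$. We first reduce to a smooth problem without parameters. Consider the smooth structure of $O$ near $D$, and those transported from $H$ by $v_x$ and $w_x$ near $C_v$ and $C_w$. They agree near the two base points, so they glue to a smooth structure on a connected open neighborhood $N$ of $Z$. In the same way the maps $\id$, $v\circ(\id\times v_x)^{-1}$ and $w\circ(\id\times w_x)^{-1}$ glue to a local homeomorphism $j$ defined near $\{x\}\times Z$. It is the identity on this compact set. So after shrinking $N$, it is an open embedding
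\[j\colon P\times N\longrightarrow P\times(W\setminus Q)\]
over a compact neighborhood $P$ of $x$, and is the identity near $P\times\partial N$. It now suffices to find a compactly supported diffeomorphism $\gamma_0$ of $N$ that agrees with $\theta^i$ near $\partial N$ and satisfies $\gamma_0v_x=w_x$. For then we may take $\gamma=j(\id\times\gamma_0)j^{-1}$, extended by the identity.

Represent $v_x$ and $w_x$ by disjoint smooth open embeddings $H\to N$, and replace both copies of $W_{1,1}$ by $B$. This gives a connected oriented manifold $\bar N$ with disjoint orientation-preserving embeddings $\bar v,\bar w\colon\bH\to\bar N$. By $(*)$ there is a compactly supported diffeomorphism $\theta'$ of $\bar N$ that agrees with $\theta^i$ near the boundary. Then $\theta'\bar v$ and $\bar w$ agree on a neighborhood of $0$. Choose a diffeomorphism $\rho$ of $\bH$, with compact support in $\inte\bH$, that shrinks $L$ into this neighborhood. Transport $\rho$ along $\theta'\bar v$ and along $\bar w$ to get diffeomorphisms $\rho_1$ and $\rho_2$ of $\bar N$. Then $\gamma_1=\rho_2^{-1}\rho_1\theta'$ satisfies $\gamma_1\bar v=\bar w$ near $L$.

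Both $\gamma_1\bar w$ and $\bar v$ embed $B$ in the interior of the connected manifold $\bar N\setminus\bar w(L)$, preserving orientation. The disk theorem gives a diffeomorphism $\gamma_2$, compactly supported in that interior, with $\gamma_2\gamma_1\bar w=\bar v$ near $B$. So $\gamma_2\gamma_1$ exchanges the two parametrized balls, and it still takes $\bar v$ to $\bar w$ near $L$. Putting the copies of $W_{1,1}$ back, we obtain $\gamma_0$.
\end{proof}

\begin{lemma}\label{lem.trans}
If $g(O)\geq3$, then $\hat G$ is transitive on the vertices of $K(W)$. If $g(O)\geq p+3$, then, for any choice of $\cF$, two $p$-simplices with the same feet lie in the same $G$-orbit.
\end{lemma}

\begin{proof}
If $g(O)\geq3$, then $K(W)$ is connected by Proposition \ref{prop.key}(iii), and Lemma \ref{lem.swap} gives the first claim. An element of $\hat G$ that preserves a foot lies in $G$. Since $\kappa$ was arbitrary, this proves the second claim for $p=0$. For $p>0$, use this case and Proposition \ref{prop.key}(i) to arrange that the two simplices share a smooth vertex $v$. Then apply induction to $(W\setminus C_v,O\setminus C_v)$, using Proposition \ref{prop.key}(ii).
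\end{proof}

\subsubsection{The spectral sequence}

\begin{proof}[Proof of Theorem \ref{thm.germs}]
We use induction on $k$, for all marked manifolds at once. The case $k=0$ is trivial, so let $k\geq1$ and $g=g(O)\geq2k+2$. Choose $\theta$ and $\cF$ as in \ref{subsubsec.moving}, with $\kappa$ the foot of $v$, and write $K=K(W)$.

The vertices of a simplex have distinct feet, so an element of $G$ that preserves a simplex fixes its vertices. Let $\tilde C_*(K)$ be the augmented simplicial chain complex. By Shapiro's lemma, the spectral sequence for $H_*(G;\tilde C_*(K))$ has
\[E^1_{p,q}=H_q(G;\tilde C_p(K))=\bigoplus_{\text{orbits of $p$-simplices }\sigma}H_q(G_\sigma),\qquad p\geq-1.\]
In particular $E^1_{-1,q}=H_q(G)$. By Proposition \ref{prop.key}(iii), $E^\infty_{p,q}=0$ if $g\geq2(p+q)+3$. We claim that
\begin{equation}\label{eq.e2}
E^2_{p,q}=0\qquad\text{if $p\geq0$, $q<k$ and $g\geq p+2q+3$.}
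\end{equation}

Let $\Sigma$ be the contractible complex of all finite subsets of $\cF$. Taking feet gives a $G$-invariant map $K\to\Sigma$, and hence a chain map from the row $E^1_{*,q}$ to the exact complex $\tilde C_*(\Sigma)\otimes H_q(G)$. It is enough to show that this is injective in degree $p$ and surjective in degree $p+1$. By Proposition \ref{prop.key}(i) and (ii), any $p+2$ feet belong to disjoint smooth handles $v_0,\ldots,v_{p+1}$, and deleting the first $i$ cores leaves a marked manifold of genus at least $g-i$. By induction, the inclusion of stabilizers
\[G_{v_0,\ldots,v_i}\subset G_{v_0,\ldots,v_{i-1}}\]
is bijective on $H_q$ for $i\leq p$ and surjective on $H_q$ for $i=p+1$. This gives surjectivity in degree $p+1$. It also gives injectivity in degree $p$, since by Lemma \ref{lem.trans} there is just one orbit over each $p$-simplex of $\Sigma$. This proves \eqref{eq.e2}.

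\emph{Surjectivity.} The higher differentials into position $(-1,k)$ start at positions $(p,q)$ with $p+q=k$ and $p\geq1$. There $p+2q+3\leq2k+2$, so \eqref{eq.e2} gives $E^2_{-1,k}=E^\infty_{-1,k}=0$. Thus
\[d^1\colon E^1_{0,k}=\bigoplus_{i\in\bZ}H_k(G_{\theta^iv})\longrightarrow H_k(G)\]
is surjective. All summands have the same image because $\theta$ acts trivially on $H_k(G)$. So $H_k(G_v)\to H_k(G)$ is surjective.

\emph{Injectivity.} Suppose $g\geq2k+3$. The higher differentials into position $(0,k)$ start at positions $(p,q)$ with $p+q=k+1$ and $p\geq2$. There $p+2q+3\leq2k+3$, so $E^2_{0,k}=E^\infty_{0,k}=0$. As $\hat G$ is transitive on vertices with stabilizer $G_v$, there is a map
\[\pi\colon E^1_{0,k}=H_k(G;\tilde C_0(K))\longrightarrow H_k(\hat G;\tilde C_0(K))=H_k(G_v)\]
that is the identity on the summand $H_k(G_v)$. We check that $\pi d^1=0$ on $E^1_{1,k}$. For an edge $\{u,w\}$, a class $y\in H_k(G_{u,w})$ comes from a finitely generated subgroup, which is supported in a compact set $Q\subset\inte(W)\setminus(C_u\cup C_w)$. Lemma \ref{lem.swap} gives an element of $\hat G$ that commutes with this subgroup and takes $u$ to $w$. Since $\hat G$ acts trivially on $H_k(\hat G;\tilde C_0(K))$, the two faces of $y$ have the same image under $\pi$, as required.

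Now if $y\in H_k(G_v)$ maps to zero in $H_k(G)$, then $y=d^1y'$ for some $y'\in E^1_{1,k}$, because $E^2_{0,k}=0$. Hence $y=\pi d^1y'=0$.
\end{proof}

\subsubsection{From germs to the topological group}

\begin{proof}[Proof of Theorem \ref{thm.main}]
For a compact manifold $X$, let $X_s=X\cup(\partial X\times[0,s])$ and $X^+=\bigcup_{s<1}X_s$. Each inclusion $\Top_\partial(X)\to\Top_\partial(X_s)$ is a homotopy equivalence, since stretching a collar deforms it to an isomorphism. The simplicial group $\cG_{\Delta^\bullet}(X^+)$ is the union of the singular complexes $\Sing\Top_\partial(X_s)$. So $\Sing\Top_\partial(X)\to\cG_{\Delta^\bullet}(X^+)$ is a weak equivalence.

Let $W$ be $M_{g+1}$ with a closed collar attached, and let $O=W\setminus M$. This is $W_{g+1,1}$ minus a closed ball, so $(W,O)$ is a marked manifold with $g(O)=g+1$. Let $v$ be the smooth handle formed by the standard spheres in the last copy of $W_{1,2}$ and a tether running straight out to $\partial W$. Then $\inte W=M_{g+1}^+$. Since $(S^n\times S^n)\setminus(a\cup b)$ is an open ball, $\inte(W)\setminus C_v$ is $M_g$ with an open collar attached. Hence the vertical maps in the commutative square
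\[\xymatrix{\Sing\Top_\partial(M_g)\ar[r]^-t\ar[d]&\Sing\Top_\partial(M_{g+1})\ar[d]\\
\cG_{\Delta^\bullet}(W\setminus C_v)\ar[r]&\cG_{\Delta^\bullet}(W)}\]
are weak equivalences. Let $F_q(P)=H_q(\cG_P(W),\cG_P(W\setminus C_v))$ be the relative homology of the pair of discrete groups. Taking classifying spaces levelwise gives a spectral sequence
\[E^1_{p,q}=F_q(\Delta^p)\Longrightarrow H_{p+q}(B\Top_\partial(M_{g+1}),B\Top_\partial(M_g)).\]

We claim that the row $F_q(\Delta^\bullet)$ is exact if $g+1\geq2q+2$. Let $y\in F_q(\Delta^p)$. Group homology commutes with filtered colimits, so by Theorem \ref{thm.germs}, $y$ restricts to zero on a neighborhood of each point $x\in\Delta^p$. By the Lebesgue number lemma it restricts to zero on every simplex of some iterated barycentric subdivision. The subdivision operator $S$ on singular chains, and its chain homotopy to the identity, are given by signed sums of restrictions along affine maps of simplices \cite[proof of Proposition 2.21]{Hat}. The same formulas therefore apply to $F_q(\Delta^\bullet)$. Every cycle $y$ is thus homologous to $S^my$, which is zero for large $m$. This proves the claim.

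If $k\leq\frac{g-1}{2}$, the rows $q\leq k$ of the $E^2$-page vanish. So the relative group in degree $k$ is zero, and $t_*$ is surjective on $H_k$. Moreover the relative group in degree $k+1$ is a quotient of $F_{k+1}(\Delta^0)$. If $k\leq\frac{g-2}{2}$, the connecting homomorphism vanishes on $F_{k+1}(\Delta^0)$, by Theorem \ref{thm.germs} with $\Delta$ a point. So $t_*$ is then injective on $H_k$.
\end{proof}

\subsection{The homology of the complex of handles}\label{subsec.acyclic}

It remains to prove Proposition \ref{prop.key}. We denote a sphere in $O$ and its class in $H_n(W_{r,1})$ by the same symbol, and $\perp$ refers to $\lambda$.

\subsubsection{Estimating the genus}
A framed class $y$ has $\lambda(y,y)=0$. By \NB, if $y$ and $y'$ are orthogonal framed classes, then $y+my'$ is framed for all $m\in\bZ$.

\begin{lemma}\label{lem.algebra}
Let $\Lambda\subset H_n(W_{r,1})$ be a subgroup.
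\begin{enumerate}[(i)]
\item For any homomorphism $\ell\colon\Lambda\to\bZ$, we have $g(\ker\ell)\geq g(\Lambda)-1$.
\item If $e\in\Lambda$ is framed and $f\in H_n(W_{r,1})$ has $\lambda(e,f)=1$, then $g(\Lambda\cap e^\perp\cap f^\perp)\geq g(\Lambda)-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Among all members of all hyperbolic systems of size $g(\Lambda)$ in $\Lambda$, choose one on which $|\ell|$ takes the least nonzero value. If there is none, we are done. We may permute the indices of a system and replace a pair $(e_i,f_i)$ by $(f_i,(-1)^ne_i)$, so we may assume that the chosen member is $e_1$. For $i\geq2$, the substitution
\[e_i\longmapsto e_i-me_1,\qquad f_1\longmapsto f_1+mf_i\]
gives another hyperbolic system. For suitable $m$ it makes $|\ell(e_i)|<|\ell(e_1)|$, and then $\ell(e_i)=0$ by minimality. Exchanging the roles of $e_i$ and $f_i$, we likewise make $\ell(f_i)=0$. The other pairs of index at least $2$ are not affected. So we can arrange that all pairs of index at least $2$ lie in $\ker\ell$.

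(ii) By (i), $g(\Lambda\cap e^\perp)\geq g(\Lambda)-1$. The map $y\mapsto y-\lambda(y,f)e$ sends $\Lambda\cap e^\perp$ into $\Lambda\cap e^\perp\cap f^\perp$, and it preserves $\lambda$ and framed classes.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.key}(i) and (ii)]
(i) Take a hyperbolic system $e,f$ of size one in $\Lambda(O)$. By \WT, it is represented by embedded spheres in $\inte O$ that meet transversally in one point. Their normal bundles are trivial by \NB. So a neighborhood of their union is a plumbing of two copies of $S^n\times D^n$, and has an orientation-preserving identification with a neighborhood of $a\cup b\subset H$. Join the given foot to this neighborhood by a smooth arc that avoids the spheres. The embeddings at the two ends both preserve orientation, so they extend over a tubular neighborhood of the arc. This gives the handle.

(ii) By \CL, the pair is a marked manifold and $\Lambda(O\setminus C_v)$ contains $\Lambda(O)\cap a_v^\perp\cap b_v^\perp$. Apply Lemma \ref{lem.algebra}(ii).
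\end{proof}

\subsubsection{Smooth handles}
We use reduced homology, so that a complex has $\tilde H_{-1}=0$ exactly when it is non-empty. The following lemma will be applied three times.

\begin{lemma}\label{lem.link}
Let $Y$ be a full subcomplex of a simplicial complex $X$, and let $z$ be a reduced $d$-cycle in $X$. Suppose that $\tilde H_{d-p-1}(Y\cap\Link(\sigma))=0$ for every $p$-simplex $\sigma$, $p\geq0$, spanned by vertices of $z$ that are not in $Y$. Then $z$ is homologous to a cycle in $Y$.
\end{lemma}

\begin{proof}
We may replace $X$ by the full subcomplex spanned by $Y$ and the vertices of $z$. Filter $C_*(X,Y)$ by the number of vertices outside $Y$. The associated graded complex is the sum, over the simplices $\sigma$ above, of the complexes $\tilde C_{*-p-1}(Y\cap\Link(\sigma))$. Hence $H_d(X,Y)=0$.
\end{proof}

\begin{proposition}\label{prop.smooth}
If $(O,O)$ is a marked manifold with $g(O)\geq2d+3$, then $\tilde H_d(\Ksm(O))=0$.
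\end{proposition}

\begin{proof}
We use induction on $d$, for all $O$ at once. There is nothing to prove for $d<-1$, and the case $d=-1$ is Proposition \ref{prop.key}(i). Let $d\geq0$, put $g=g(O)$, and let $z$ be a reduced $d$-cycle. For a $p$-simplex $\sigma$, let $\Lambda_\sigma\subset\Lambda(O)$ be the subgroup orthogonal to all its spheres. Applying Lemma \ref{lem.algebra}(ii) once for each vertex gives $g(\Lambda_\sigma)\geq g-p-1$. Note that
\begin{equation}\label{eq.ineq}
g-p-2\geq2(d-p-1)+3\qquad\text{for all }p\geq0.
\end{equation}

Choose a vertex $v$ whose foot does not occur in $z$. By smooth transversality we may assume that $C_v$ meets the core of each vertex of $z$ in a finite set. We move $z$ off $C_v$ in two steps.

First take $Y=\Ksm(O\setminus(a_v\cup\tau_v))$. For $\sigma$ as in Lemma \ref{lem.link} we have $Y\cap\Link(\sigma)=\Ksm(O')$, where $O'=O\setminus(a_v\cup\tau_v\cup C_\sigma)$. By \CL, $(O',O')$ is marked and $\Lambda(O')\supset\Lambda_\sigma\cap a_v^\perp$. So $g(O')\geq g-p-2$ by Lemma \ref{lem.algebra}(i). By \eqref{eq.ineq} and induction, Lemma \ref{lem.link} applies. Thus $z$ is homologous to a cycle $z'$ whose cores avoid $a_v\cup\tau_v$.

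Now perturb $v$, keeping its foot, so that $C_v$ meets the core of each vertex of $z'$ in a finite set. If the perturbation is small, these cores still avoid $a_v\cup\tau_v$. Take $Y=\Ksm(O\setminus C_v)$. For a simplex $\sigma$ spanned by vertices of $z'$ outside $Y$, we have $Y\cap\Link(\sigma)=\Ksm(O'')$, where $O''=O\setminus(C_v\cup C_\sigma)$. By \CL, $(O'',O'')$ is marked and $\Lambda(O'')\supset\Lambda_\sigma\cap a_v^\perp\cap b_v^\perp$. This time $a_v\in\Lambda_\sigma$, so Lemma \ref{lem.algebra}(ii) gives $g(O'')\geq g-p-2$. As before, $z'$ is homologous to a cycle in $Y$. Since $Y$ is the link of $v$, that cycle bounds.
\end{proof}

\subsubsection{Topological handles}
A topological sphere may meet $O$ in many components, and each of them imposes a linear condition on $\pi_n(O)$. Engulfing arranges that only one of these conditions matters.

\begin{proof}[Proof of Proposition \ref{prop.key}(iii)]
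By part (i) we may assume $d\geq0$. Put $g=g(O)$ and let $z$ be a reduced $d$-cycle in $K(W)$. Represent a hyperbolic system of size $g$ by smooth spheres in $\inte O$, using \WT, and let $A$ be their union. The members of the system are linearly independent. So these spheres span a subgroup $\Pi\subset\pi_n(O)$ that maps isomorphically onto a subgroup of $\Lambda(O)$ of genus $g$.

We first arrange that
\begin{itemize}
\item[$(**)$] for every sphere $S$ of every vertex of $z$, at most one component of $S\cap O$ meets $A$.
\end{itemize}
Start with the open set $V=\inte O$ and its subset $Y=A$, which is thin in the sense of Definition \ref{def.thin}. Treat the finitely many spheres $S$ that meet $A$ in turn, as follows. Cover the compact set $S\cap A$ by finitely many closed disks in $S\cap V$, and add these disks to $Y$. Choose an arc $\beta\subset S$ that meets all the disks, has its ends in them, and is smooth in the coordinates of the handle. A tubular neighborhood in those coordinates is a chart containing $\beta$. By \EA{} there is a compactly supported homeomorphism of $\inte W$ that fixes $Y$ and moves $V$ to a set containing $\beta$. Replace $V$ by this set and add $\beta$ to $Y$. Then $S\cap A$ lies in a connected subset of $S\cap Y$, and this remains true at all later steps.

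At the end $V=h(\inte O)$, where $h$ is a compactly supported homeomorphism of $\inte W$ that fixes $A$. The cycle $h^{-1}z$ satisfies $(**)$, and it bounds if and only if $z$ does. So we may assume $(**)$.

Now apply Lemma \ref{lem.link} to the full subcomplex $\Ksm(O)\subset K(W)$. If $\sigma$ is a $p$-simplex spanned by vertices of $z$ outside it, then $\Ksm(O)\cap\Link(\sigma)=\Ksm(O\setminus C_\sigma)$. By $(**)$, for each of the $2(p+1)$ spheres $S$ of $\sigma$, at most one component of $S\cap O$ has nonzero intersection number with a class in $\Pi$. By \CL, the common kernel of $2(p+1)$ homomorphisms $\Pi\to\bZ$ therefore lifts to $\pi_n(O\setminus C_\sigma)$. Lemma \ref{lem.algebra}(i) gives
\[g(O\setminus C_\sigma)\geq g-2(p+1)\geq2(d-p-1)+3.\]
So the hypothesis of Lemma \ref{lem.link} holds by Proposition \ref{prop.smooth}, and $z$ is homologous to a cycle in $\Ksm(O)$. That cycle bounds, again by Proposition \ref{prop.smooth}.
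\end{proof}

\section{The results used as input}\label{sec.input}

\subsection{Smooth spheres in the middle dimension}
We quote two classical theorems. The first is Whitney's \cite{Whi}; see also \cite[Lemma 6]{Mil61} and \cite[Theorem 6.6]{Mil65}.

\begin{theorem}[Whitney]\label{thm.wt}
Let $O$ be a 1-connected smooth manifold of dimension $2n\geq6$. Every class in $\pi_n(O)$ is represented by a smoothly embedded sphere in $\inte O$. Two such spheres with intersection number $\pm1$ can be isotoped to meet transversally in a single point.
\end{theorem}

The second is part of \cite[Lemma 2]{Wal}. For $n\geq4$ it uses Haefliger's theorem \cite{Hae} that homotopic embedded $n$-spheres in $W_{r,1}$ are isotopic. For $n=3$ it is trivial, since $\pi_2(SO(3))=0$.

\begin{theorem}[Wall]\label{thm.nb}
For $n\geq3$ there is a function $\alpha\colon H_n(W_{r,1})\to\pi_{n-1}(SO(n))$ such that $\alpha(y)$ classifies the normal bundle of every smoothly embedded sphere representing $y$. It satisfies
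\[\alpha(y+y')=\alpha(y)+\alpha(y')+\lambda(y,y')\,[TS^n].\]
\end{theorem}

\subsection{Complements of cores}

\begin{definition}\label{def.thin}
Let $U$ be a topological manifold without boundary. A subset of $U$ is \emph{thin} if it is a finite union of closed subsets $Y_i$ of $U$, such that each point of $Y_i$ has a chart taking $Y_i$ into a linear subspace of codimension $3$.
\end{definition}

Let $Y$ be thin. A map from a finite complex of dimension at most $2$ can be moved off $Y$ by an arbitrarily small homotopy, fixed on a given subcomplex that already avoids $Y$. To see this, treat the $Y_i$ one at a time, subdivide finely, and use linear general position in one chart after another. In particular, deleting $Y$ from an open subset of $U$ changes neither $\pi_0$ nor $\pi_1$.

Let $S'$ be a connected oriented locally flat $n$-dimensional submanifold of $\inte O$ that is closed as a subset. The \emph{intersection number} with $S'$ is the homomorphism $\pi_n(O)\to H_n(\inte O,\inte O\setminus S')\cong\bZ$. It vanishes on spheres disjoint from $S'$, and equals $\pm\lambda(-,S')$ if $S'$ is a smooth sphere.

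\begin{lemma}\label{lem.cl}
Let $(W,O)$ be a marked manifold. Let $Z\subset W$ be a finite union of spheres and tethers of handles, any two of which meet in a finite set. Then $(W\setminus Z,O\setminus Z)$ is a marked manifold. A class in $\pi_n(O)$ lifts to $\pi_n(O\setminus Z)$ if, for each sphere $S$ of $Z$, it has intersection number zero with every component of $S\cap O$.
\end{lemma}

\begin{proof}
The set $Z$ contains only finitely many boundary points, so $O\setminus Z$ still meets the boundary. For the remaining assertions we may replace all manifolds by their interiors. Then $Z$ is thin because $n\geq3$, so $W\setminus Z$ and $O\setminus Z$ are 1-connected.

Duality gives $H_i(O,O\setminus Z)\cong H_c^{2n-i}(Z\cap O)$, which vanishes for $i<n$. Deleting a closed subset of dimension at most $1$ does not change $H^n_c$, as $n\geq3$. Deleting the tethers and the intersection points therefore shows that $H^n_c(Z\cap O)=\bigoplus_S H^n_c(S\cap O)$. By the relative Hurewicz theorem, $\pi_n(O,O\setminus Z)$ is thus free abelian on the components of the sets $S\cap O$, and the map to it from $\pi_n(O)$ records the intersection numbers. Now use the exact sequence of the pair.
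\end{proof}

\subsection{Engulfing arcs}
The last input is a one-dimensional form of Newman's engulfing theorem \cite{New}. It has a short direct proof.

\begin{lemma}\label{lem.ea}
Let $U$ be a 1-connected topological manifold without boundary, of dimension $2n\geq6$. Let $V\subset U$ be a connected open set, and let $Y\subset V$ be thin in $U$. Let $\beta$ be a compact smooth arc in a chart $E\cong\bR^{2n}$ of $U$, with ends in $V$. Then there is a compactly supported homeomorphism $h$ of $U$ that fixes $Y$ pointwise and satisfies $\beta\subset h(V)$.
\end{lemma}

\begin{proof}
The compact set $\beta\setminus V$ is covered by finitely many disjoint closed subarcs that avoid $Y$ and have their ends in $V$. Add the closure of the rest of $\beta$ to $Y$. We can then engulf the subarcs one at a time, adding each to $Y$ afterwards. So we may assume that $\beta$ meets $Y$ exactly in its two ends.

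\emph{The local case.} Suppose that the ends of $\beta$ lie in the same component of $V\cap E$. As $Y$ is thin, they are joined by a smooth arc $\beta_0\subset V\cap E$ that agrees with $\beta$ near the ends and otherwise avoids $Y$. The smooth manifold $E\setminus Y$ is 1-connected. So the interiors of $\beta_0$ and $\beta$ are homotopic in it, and hence smoothly isotopic, relative to neighborhoods of the ends. Smooth isotopy extension gives a compactly supported diffeomorphism of $E\setminus Y$ that takes one to the other. Extend it by the identity to get $h$.

\emph{The general case.} Consider paths $[0,1]\to U$ with the same ends as $\beta$. Call such a path \emph{accessible} if it is a uniform limit of such paths, each lying in $h(V)$ for some compactly supported $h$ that fixes $Y$. It suffices to show that $\beta$ is accessible, for then its ends are joined in some $h(V)\cap E$ and the local case applies.

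There is a path in $V$ joining the ends, and it is accessible. It is homotopic to $\beta$ relative to the ends. Subdividing the homotopy, we pass from it to $\beta$ by finitely many moves of the following kind: a path $\omega$ is replaced by a path $\omega'$ that differs from it only on an interval $J$, with $\omega(J)$ and $\omega'(J)$ in a common chart $E'$. We show that $\omega'$ is accessible if $\omega$ is.

Approximate $\omega$ by a path $\omega_1$ in $V'=h(V)$, for some $h$ as above. We may assume that $\omega_1$ consists of finitely many straight segments in charts, so that its image is thin. We may also assume that $\omega_1|_J$ lies in $E'$ and has distinct ends. Approximate $\omega'|_J$ by a smooth arc $\beta'\subset E'$ with the same ends as $\omega_1|_J$. By thinness we can choose $\beta'$ to avoid $Y\cup\operatorname{im}\omega_1$ outside two short closed end segments contained in $V'$. Let $Y'\subset V'$ be the union of $Y$, $\operatorname{im}\omega_1$ and these two segments. The remaining middle part of $\beta'$ meets $Y'$ exactly in its ends. These ends are joined in $V'\cap E'$ by the two segments and $\omega_1|_J$. The local case therefore gives a compactly supported $h'$ that fixes $Y'$ and satisfies $\beta'\subset h'(V')$. Replacing $\omega_1|_J$ by $\beta'$ produces a path in $h'h(V)$, which can be made arbitrarily close to $\omega'$.
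\end{proof}

\section{Further consequences}\label{sec.ext}

\subsection{Discrete groups}
In \cite{Kup}, stability for discrete homeomorphism groups is deduced from the topological statement by a theorem of McDuff \cite{McD}. Here it is the case of Theorem \ref{thm.germs} in which $\Delta$ is a point. Embed $M_g^+$ in $M_{g+1}^+$ as the complement of a core, as in the proof of Theorem \ref{thm.main}.

\begin{corollary}
For $M$ as in Theorem \ref{thm.main}, the inclusion $\mathrm{Homeo}_c(M_g^+)\to\mathrm{Homeo}_c(M_{g+1}^+)$ of discrete groups of compactly supported homeomorphisms is surjective on $H_k$ for $k\leq\frac{g-1}{2}$ and bijective for $k\leq\frac{g-2}{2}$.
\end{corollary}

\subsection{Other boundaries}
Theorem \ref{thm.main} also holds for a compact 1-connected $M$ with any non-empty boundary. Form $M_g$ by gluing on copies of $(\partial M\times[0,1])\#(S^n\times S^n)$, with all connected sums taken over one chart of $\partial M$. In the proof, let $O$ be the part of $W\setminus M$ over that chart. Nothing else changes. We do not treat the variants with tangential structures, local coefficients or PL homeomorphisms that are discussed in \cite{Kup}.

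\end{document}
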